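\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\begin{document}

\title[Isometric amalgamation]{A short proof of the isometric amalgamation theorem for spaces with~a~monotone basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurka showed that the members of an analytic family of Banach spaces with monotone bases are isometric to $1$-complemented subspaces of one space with a monotone basis, and that reflexivity, strict convexity, isometric non-universality or the shrinking property of the basis can be retained. We give a short proof of this theorem. It uses a single tree space, whose branch norms need only be almost compatible, followed by an interpolation in the reflexive case. The branch spaces are not renormed, and no ordinal index appears.
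\end{abstract}

\maketitle

\section{Introduction and the main result}

A Banach space is \emph{isometrically universal} for a class $\mathcal{C}$ when each member of $\mathcal{C}$ is linearly isometric to one of its subspaces. If $\mathcal{C}$ consists of all separable Banach spaces, we call the space simply \emph{universal}. This note is about finding a space which is isometrically universal for a given family and inherits a prescribed property from its members.

Some restriction on the family is unavoidable. W.~Szlenk \cite{szlenk} showed that no space with separable dual contains all separable reflexive spaces, even isomorphically. G.~Godefroy and N.~J.~Kalton \cite{godkal} showed that a separable space containing all separable strictly convex spaces isometrically must be universal. After the work of J.~Bourgain \cite{bourgain} and B.~Bossard \cite{bossard}, it became clear that the appropriate restriction is analyticity in the Effros-Borel structure. Under this hypothesis, S.~A.~Argyros and P.~Dodos \cite{argyrosdodos} obtained isomorphic amalgamation theorems for spaces with a basis. The isometric counterpart is due to O.~Kurka.

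\begin{theorem}[{\cite[Theorem 1.2]{kurka1}}] \label{thmmain}
Consider the following properties of a separable Banach space:
\begin{itemize}
\item it has a monotone shrinking basis,
\item it has a monotone basis and is reflexive,
\item it has a monotone basis and is not universal,
\item it has a monotone basis and is strictly convex.
\end{itemize}
Fix one of them, and suppose that it is shared by all members of an analytic set $\mathcal{C}$ of Banach spaces. Then some Banach space with this property contains a $1$-complemented isometric copy of each $X \in \mathcal{C}$.
\end{theorem}

The theorem is an ingredient of the later papers \cite{kurka2, kurka3}, where the assumption of a basis is removed and the copies are no longer required to be complemented. Our purpose is to prove Theorem~\ref{thmmain} more simply.

In \cite{kurka1}, two branches of a tree space must carry exactly the same norm on their common part. To arrange this, $\ell_2(X)$ is given a new norm with rational finite-dimensional sections. Two more renormings then recover non-universality and strict convexity, and two different tree spaces are used.

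We give up the exact agreement. The branches carry the spaces $\ell_2(X)$ with their usual norms, and two branches with $l$ common nodes agree there only up to an error of order $2^{-l}$. The resulting tree space may distort $\ell_2(X)$, but it satisfies
$$ \norm{I y}^2 \leq \sup_{l} \big( \norm{P_l y}^2 + 2^{-l} \norm{y}^2 \big), $$
where $I$ places $y \in \ell_2(X)$ along its branch and $P_l$ are the partial sum operators. On the diagonal copy of $X$ in $\ell_2(X)$ we have $\norm{P_l y}^2 \leq (1-2^{-l}) \norm{y}^2$. So the error is absorbed, and this copy is not distorted.

A few comments on the origin of the ingredients are in order.

(I) The diagonal of $\ell_2(X)$ and the approximation of finite-dimensional norms within nested bounds come from \cite[Section~6]{kurka1}. The above estimate for partial sums of diagonal vectors appears, for a different purpose, in \cite[Section~4]{kurka3}. What we add is its use against the incompatibility of branches, together with strictly convex norms attached to the finite nodes. These two changes make the three renormings and the second tree space unnecessary.

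(II) The Hilbertian term outside a branch goes back to Bossard, and the attainment of the supremum in such norms is used in \cite{godkal}. The way we study segments in the sphere and the interpolation step are adapted from \cite[Sections 4 and 5]{kurka1}. Interpolation of tree spaces was used earlier in \cite{argyrosdodos}.

(III) Shrinking bases are selected in \cite{kurka1} by means of the Szlenk index and a universal basis. We apply the theorems of Lusin and Arsenin-Kunugui instead. Both were applied to dual balls by Dodos \cite{dodos}, there in combination with an ordinal index.

(IV) No result of \cite{kurka1, kurka2, kurka3} is assumed. Apart from textbook facts, we rely only on Theorems \ref{simons}--\ref{dst} below.

\section{Preliminaries} \label{sec:prelim}

Scalars are real and bases are infinite Schauder bases (but see Remark~\ref{remfinal}). The partial sum operators of a basis are denoted by $P_0 = 0, P_1, P_2, \dots$, and the basis is \emph{monotone} if they are contractions. We regard $\R^l$ as the span of the first $l$ unit vectors of $c_{00}$, with $\R^0 = \{0\}$ and $\R^\infty = c_{00}$. A norm on $\R^l$ is called monotone, or normalized, if the unit vector basis is so. A normalized monotone norm satisfies $|y_n| \leq 2 \norm{y}$.

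A basis is shrinking exactly when all bounded, coordinatewise null sequences are weakly null. Every basis of a reflexive space is shrinking. A space is strictly convex exactly when $\norm{a \pm h} \leq \norm{a}$ (for both signs) forces $h = 0$.

A \emph{tree} $T$ on a countable set is a non-empty set of finite sequences which is closed under taking initial segments. It is \emph{pruned} if each node has a proper extension in $T$. We write $[T]$ for the set of its infinite branches and put
$$ T^+ = T \setminus \{\emptyset\}, \qquad \overline{T} = T \cup [T]. $$
For $u \in \overline{T}$, the length of $u$ is $|u| \leq \infty$ and its initial segment of length $n$ is $u|n$. The relation $s \subset u$ means that $s$ is an initial segment of $u$, possibly $u$ itself. We then say that $s$ \emph{lies on} $u$.

Separable Banach spaces are coded as closed subspaces of the universal space $C([0,1])$. The sets $\{X : X \cap U \neq \emptyset\}$, with $U$ open, generate a standard Borel structure on these subspaces, the \emph{Effros-Borel structure}. Analytic sets of Banach spaces are understood in this sense.

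\begin{theorem}[Rainwater, Simons \cite{simons}] \label{simons}
Let $E$ be a Banach space and let $\mathcal{B} \subset B_{E^*}$ be such that each $z \in E$ satisfies $f(z) = \norm{z}$ for some $f \in \mathcal{B}$. If $(z_i)$ is bounded in $E$ and $f(z_i) \to 0$ for all $f \in \mathcal{B}$, then $(z_i)$ is weakly null.
\end{theorem}

\begin{theorem}[Davis, Figiel, Johnson, Pe\l czy\'nski {\cite[Lemma 1]{dfjp}}] \label{dfjp}
Let $W$ be a weakly compact, convex and symmetric subset of a Banach space $E$, and let $|\cdot|_n$ be the equivalent norm on $E$ given by the gauge of $2^n W + 2^{-n} B_E$. Then the vectors $z$ for which $(\sum_{n=1}^\infty |z|_n^2)^{1/2}$ is finite form a reflexive Banach space under this norm.
\end{theorem}

\begin{theorem}[{\cite[(14.7), (18.18), (33.24)]{kechris}}] \label{dst}
{\rm (a) (Lusin)} If an analytic set is contained in a coanalytic set, then there is a Borel set between them.

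{\rm (b) (Arsenin, Kunugui)} Let $B$ be a standard Borel space and $H$ a Polish space. If $\Gamma \subset B \times H$ is Borel and all sections $\Gamma_b$, $b \in B$, are $\sigma$-compact, then $\{b : \Gamma_b \neq \emptyset\}$ is Borel.

{\rm (c)} The spaces with separable dual form a coanalytic set.
\end{theorem}

We also need an elementary lemma. For a more general form of its second part, see A.~Koldobsky \cite{koldobsky}.

\begin{lemma} \label{sums}
Let $G$ be the $\ell_2$-sum of countably many Banach spaces $G_j$.

{\rm (a)} If $a, h \in G$ and $\norm{a \pm h} \leq \norm{a}$, then $\norm{a_j \pm h_j} = \norm{a_j}$ for all $j$. Hence $h_j = 0$ whenever $G_j$ is strictly convex, and $G$ is strictly convex if all $G_j$ are.

{\rm (b)} If $G$ is universal, then so is some $G_j$.
\end{lemma}

\begin{proof}
(a) By the triangle inequality,
$$ 2\norm{a_j}^2 \leq \tfrac{1}{2} \big( \norm{a_j + h_j} + \norm{a_j - h_j} \big)^2 \leq \norm{a_j + h_j}^2 + \norm{a_j - h_j}^2. $$
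Summing over $j$, we see that all these inequalities are equalities. This gives the claim.

(b) The space $G$ has a subspace $Y \oplus_\infty Y'$ with $Y$ and $Y'$ isometric to $C([0,1])$. Fix a unit vector $y' \in Y'$ and an index $j$ with $y'_j \neq 0$. Every unit vector $y \in Y$ satisfies $\norm{y \pm y'} = 1$. Applying (a) to $(y, y')$ and to $(y', y)$, we get $\norm{y_j} = \norm{y_j + y'_j} = \norm{y'_j}$. So $y \mapsto y_j / \norm{y'_j}$ embeds $Y$ isometrically into $G_j$.
\end{proof}

\section{The tree space} \label{sec:tree}

Throughout the paper, $\varepsilon_l = 2^{-l-1}$.

\begin{definition} \label{def:adm}
An \emph{admissible system} consists of a pruned tree $T$ on a countable set and of monotone norms $\norm{\cdot}_u$ on $\R^{|u|}$, $u \in \overline{T}$, with the following properties. The norm $\norm{\cdot}_u$ is normalized for $u \in [T]$ and strictly convex for $u \in T$, and
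\begin{equation} \label{compat}
\norm{y}_u^2 \leq \norm{y}_t^2 \leq (1 + \varepsilon_{|t|}) \norm{y}_u^2, \qquad y \in \R^{|t|},
\end{equation}
whenever $t \in T$ lies on $u \in \overline{T}$. We denote by $F_u$ the completion of $(\R^{|u|}, \norm{\cdot}_u)$, equipped with the unit vector basis.
\end{definition}

Such a system is fixed in this section and the next one.

\begin{definition} \label{def:E}
For $z \in c_{00}(T^+)$ and $u \in \overline{T}$, let $R_u z \in \R^{|u|}$ be the vector with coordinates $z(u|1), z(u|2), \dots$, and put
\begin{equation} \label{normE}
N_u(z)^2 = \norm{R_u z}_u^2 + \sum_{s \not\subset u} 2^{-|s|-3} z(s)^2, \qquad \norm{z} = \sup_{u \in \overline{T}} N_u(z).
\end{equation}
The supremum is finite, since \eqref{compat} gives $N_u(e_s) \leq 2$ for the unit vectors $e_s$, $s \in T^+$. The \emph{tree space} $E$ is the completion of $c_{00}(T^+)$ in this norm.
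\end{definition}

Enumerate $T^+$ so that each node comes after its proper initial segments.

\begin{fact} \label{basis}
In this order, the vectors $e_s$ form a monotone basis of $E$.
\end{fact}

\begin{proof}
Let $\Pi_m$ be the restriction to the first $m$ nodes. Those of them which lie on a given $u$ are $u|1, \dots, u|l$ for some $l \geq 0$. So $R_u \Pi_m z = P_l R_u z$, and $\Pi_m$ increases neither term of $N_u(z)^2$.
\end{proof}

Elements of $E$ can thus be viewed as functions on $T^+$. Let $H_u$ be the weighted $\ell_2$-space on $\{s \in T^+ : s \not\subset u\}$ which appears in \eqref{normE}. Splitting a function into its parts on $u$ and outside $u$ defines an injective contraction
$$ V_u : E \to G_u = F_u \oplus_2 H_u. $$
Its first component is again denoted by $R_u$, and we put $N_u(z) = \norm{V_u z}$ for all $z \in E$.

\begin{lemma} \label{attain}
For every $z \in E$, we have $\norm{z} = \max_{u \in \overline{T}} N_u(z)$.
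\end{lemma}

\begin{proof}
Identify $u \in \overline{T}$ with the set of nodes lying on it. Then $\overline{T}$ becomes the set of all linearly ordered subtrees of $T$, which is compact in $\{0,1\}^T$. We show that $u \mapsto N_u(z)$ is upper semicontinuous. Since $|N_u(z) - N_u(z')| \leq \norm{z - z'}$ for all $u$, both this property and the formula $\norm{z} = \sup_u N_u(z)$ pass to limits in $E$. So we may assume that $z$ has a finite support $S$.

Let $u \in \overline{T}$ and $\delta > 0$. Choose a node $t \subset u$ such that all members of $S$ lying on $u$ lie on $t$, and $N_t(z) \leq N_u(z) + \delta$. If $u$ is finite, take $t = u$. If $u$ is infinite, every sufficiently long $t$ works, by the right inequality in \eqref{compat}. The elements $v \supset t$ which pass through the same members of $S$ as $t$ form a neighborhood of $u$. For these $v$, the left inequality in \eqref{compat} gives $N_v(z) \leq N_t(z) \leq N_u(z) + \delta$.
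\end{proof}

The next estimate replaces the isometric embedding of the branches.

\begin{lemma} \label{key}
For $\sigma \in [T]$, the formula $I_\sigma y = \sum_n y_n e_{\sigma|n}$ defines a bounded operator $I_\sigma : F_\sigma \to E$ such that $R_\sigma I_\sigma y = y$ and
$$ \norm{I_\sigma y}^2 \leq \sup_{l \geq 0} \big( \norm{P_l y}_\sigma^2 + 2^{-l} \norm{y}_\sigma^2 \big), \qquad y \in F_\sigma. $$
\end{lemma}

\begin{proof}
The right-hand side is the square of an equivalent norm on $F_\sigma$, so it suffices to consider $y \in c_{00}$. The number $N_\sigma(I_\sigma y)^2 = \norm{y}_\sigma^2$ is the limit of the terms on the right. Let $u \in \overline{T} \setminus \{\sigma\}$, let $t$ be the longest common initial segment of $u$ and $\sigma$, and let $l = |t|$. By \eqref{compat},
$$ \norm{P_l y}_u^2 \leq \norm{P_l y}_t^2 \leq (1 + \varepsilon_l) \norm{P_l y}_\sigma^2 \leq \norm{P_l y}_\sigma^2 + 2^{-l-1} \norm{y}_\sigma^2. $$
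As $y_n^2 \leq 4 \norm{y}_\sigma^2$, we conclude that
\[ N_u(I_\sigma y)^2 = \norm{P_l y}_u^2 + \sum_{n > l} 2^{-n-3} y_n^2 \leq \norm{P_l y}_\sigma^2 + 2^{-l} \norm{y}_\sigma^2. \qedhere \]
\end{proof}

\begin{proposition} \label{preserve}
{\rm (a)} If the bases of all $F_\sigma$, $\sigma \in [T]$, are shrinking, then so is the basis of $E$.

{\rm (b)} If all $F_\sigma$, $\sigma \in [T]$, are strictly convex, then so is $E$.

{\rm (c)} If $E$ is universal, then so is $F_\sigma$ for some $\sigma \in [T]$.
\end{proposition}

\begin{proof}
(a) Let $(z_i)$ be bounded and coordinatewise null in $E$. For each $u \in \overline{T}$, the sequence $(V_u z_i)$ is weakly null in $G_u$, because $H_u$ is a Hilbert space and $F_u$ is finite-dimensional or has a shrinking basis. By Lemma~\ref{attain}, the functionals $f \circ V_u$ with $u \in \overline{T}$ and $f \in B_{G_u^*}$ form a set $\mathcal{B}$ as in Theorem~\ref{simons}. Hence $(z_i)$ is weakly null.

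For the other two parts, observe that
\begin{equation} \label{segment}
\norm{z \pm h} \leq \norm{z} = N_u(z) \quad \Longrightarrow \quad \norm{V_u z \pm V_u h} \leq \norm{V_u z}.
\end{equation}

(b) Suppose that $\norm{z \pm h} \leq \norm{z}$, and choose $u$ with $N_u(z) = \norm{z}$. Whether $u$ is finite or not, $F_u$ is strictly convex, and therefore so is $G_u$. By \eqref{segment}, $V_u h = 0$, and thus $h = 0$.

(c) Take a subspace $Y \oplus_\infty Y'$ of $E$ with $Y$ and $Y'$ isometric to $C([0,1])$. Let $y \in Y$ be a unit vector and choose $u$ with $N_u(y) = 1$. Every $h \in B_{Y'}$ satisfies $\norm{y \pm h} = 1$. By \eqref{segment} and Lemma~\ref{sums}(a), the $H_u$-component of $V_u h$ vanishes. Thus all of $Y'$ is supported on $u$.

Since $Y'$ is infinite-dimensional, $u$ is an infinite branch. No other branch supports $Y'$, as two branches share only finitely many nodes. So $u$ does not depend on $y$, which means that $V_u$ is an isometry on $Y$. Hence $F_u \oplus_2 H_u$ is universal. A Hilbert space is not universal, so $F_u$ is universal by Lemma~\ref{sums}(b).
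\end{proof}

\section{The interpolation step}

Let $\Phi$ be the set of those $z \in B_E$ which are supported on some branch of $T$.

\begin{proposition} \label{interp}
Suppose that all $F_\sigma$, $\sigma \in [T]$, are reflexive. Then there is a linear subspace $A$ of $E$ with a norm $\norm{\cdot}_A$ under which it is a reflexive Banach space with a monotone basis and
$$ \Phi \subset B_A \subset B_E. $$
\end{proposition}

\begin{proof}
We check first that $\Phi$ is weakly compact. Any sequence in $\Phi$ has a subsequence $(z_i)$ which converges coordinatewise to a function $w$ on $T^+$. The support of $w$ contains no two incomparable nodes, so it lies on a branch $\sigma$. Let $y$ be a weak cluster point of the bounded sequence $(R_\sigma z_i)$ in $F_\sigma$. Then $w = I_\sigma y \in E$. The basis of $E$ is shrinking by Proposition~\ref{preserve}(a), so $z_i \to w$ weakly, and in particular $w \in \Phi$. By the theorems of Eberlein-\v{S}mulian and Krein, $\Phi$ and $W = \overline{\mathrm{co}}\, \Phi$ are weakly compact.

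Let $A$ be the reflexive space from Theorem~\ref{dfjp}, with its norm rescaled to
$$ \norm{z}_A^2 = \sum_{n=1}^\infty |z|_n^2 \Big/ \sum_{n=1}^\infty \lambda_n^{-2}, \qquad \textrm{where } \lambda_n = 2^n + 2^{-n}. $$
As $W \subset B_E$, we have $\lambda_n W \subset 2^n W + 2^{-n} B_E \subset \lambda_n B_E$. Therefore $\norm{z}_A \leq 1$ for $z \in W$, and $\norm{z} \leq \norm{z}_A$ for all $z \in A$. In particular, every $e_s$ belongs to $A$.

The projections $\Pi_m$ map each of the sets $\Phi$, $W$ and $B_E$ into itself. So they are contractions for all the norms $|\cdot|_n$, and hence on $A$. For $z \in A$ and each $n$, we have $|z - \Pi_m z|_n \to 0$ as $m \to \infty$, and $|z - \Pi_m z|_n \leq 2|z|_n$. Dominated convergence gives $\Pi_m z \to z$ in $A$. Thus $(e_s)$ is a monotone basis of $A$.
\end{proof}

\section{The choice of branches}

It remains to produce an admissible system from an analytic set of spaces. We parametrize the bases, pass to $\ell_2$-sums, and then organize the norms into a tree.

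Let $\mathcal{M}$ be the closed subset of $C([0,1])^\N$ formed by the normalized monotone basic sequences. For $b \in \mathcal{M}$, let $X_b$ be the closed linear span of $b$.

\begin{lemma} \label{select}
Let $\mathcal{C}$ be a non-empty analytic set of spaces with a monotone basis. Then there is a continuous map $g : \N^\N \to \mathcal{M}$ such that $\mathcal{C} = \{X_{g(\alpha)} : \alpha \in \N^\N\}$. If each member of $\mathcal{C}$ has a monotone shrinking basis, then all the sequences $g(\alpha)$ can be taken shrinking.
\end{lemma}

\begin{proof}
The map $b \mapsto X_b$ is Borel, because $X_b$ meets an open set if and only if a rational linear combination of terms of $b$ lies in it. So $\mathcal{A} = \{b \in \mathcal{M} : X_b \in \mathcal{C}\}$ is analytic, and thus a continuous image of $\N^\N$. For the second assertion, it is enough to show that the shrinking members of $\mathcal{A}$ form an analytic set as well.

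By Theorem~\ref{dst}(a),(c), there is a Borel set $B$ such that $\mathcal{A} \subset B \subset \mathcal{M}$ and $X_b^*$ is separable for all $b \in B$. For $b = (x_k) \in B$, $f \in [-1,1]^\N$ and $n \geq 0$, put
$$ q_n(b, f) = \sup \Big\{ \sum_{k > n} a_k f_k : a \in c_{00} \cap \mathbb{Q}^\N, \ \Big\Vert \sum_{k > n} a_k x_k \Big\Vert < 1 \Big\}. $$
These functions are Borel. The map $x^* \mapsto (x^*(x_k))_k$ identifies $(B_{X_b^*}, w^*)$ homeomorphically with $\{f : q_0(b,f) \leq 1\}$, and $q_n(b,f)$ is then the norm of $f$ on the span of $x_{n+1}, x_{n+2}, \dots$. So $b$ is shrinking if and only if the section $\Gamma_b$ of the Borel set
$$ \Gamma = \big\{ (b,f) \in B \times [-1,1]^\N : q_0(b,f) \leq 1, \ \inf_n q_n(b,f) > 0 \big\} $$
is empty.

The function $\inf_n q_n(b, \cdot)$ is $1$-Lipschitz for the norm of $X_b^*$, so $\Gamma_b$ is relatively norm open in $B_{X_b^*}$. As $X_b^*$ is separable, $\Gamma_b$ is a countable union of intersections of closed balls with $B_{X_b^*}$. These are $w^*$-compact. By Theorem~\ref{dst}(b), the shrinking members of $B$ form a Borel set, and its intersection with $\mathcal{A}$ is analytic.
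\end{proof}

\begin{definition} \label{def:diag}
Let $X$ have a normalized monotone basis $(x_k)$. For $n = 2^{j-1}(2k-1)$, let $f_n \in \ell_2(X)$ be the vector whose only non-zero entry is $x_k$, in position $j$. Define $D : X \to \ell_2(X)$ and $L : \ell_2(X) \to X$ by
$$ Dx = (2^{-j/2} x)_{j=1}^\infty, \qquad L(a_1, a_2, \dots) = \sum_{j=1}^\infty 2^{-j/2} a_j. $$
\end{definition}

\begin{fact} \label{diag}
The sequence $(f_n)$ is a normalized monotone basis of $\ell_2(X)$, and it is shrinking if $(x_k)$ is. Moreover, $D$ is an isometry, $\norm{L} \leq 1$, $LD$ is the identity, and
$$ \norm{P_l D x}^2 \leq (1 - 2^{-l}) \norm{x}^2, \qquad x \in X, \ l \geq 0. $$
\end{fact}

\begin{proof}
The projection $P_l$ onto the span of $f_1, \dots, f_l$ acts on the $j$-th summand as a partial sum operator of $(x_k)$, and as zero if $j > l$. This shows that $(f_n)$ is a monotone basis and that $\norm{P_l Dx}^2 \leq \sum_{j \leq l} 2^{-j} \norm{x}^2$. The shrinking property follows from $\ell_2(X)^* = \ell_2(X^*)$. The rest follows from $\sum_j 2^{-j} = 1$ and the Cauchy-Schwarz inequality.
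\end{proof}

\begin{lemma} \label{coding}
Let $\nu_\alpha$, $\alpha \in \N^\N$, be normalized monotone norms on $c_{00}$ such that $\alpha \mapsto \nu_\alpha(y)$ is continuous for each $y \in c_{00}$. Then there is an admissible system with $\{\norm{\cdot}_\sigma : \sigma \in [T]\} = \{\nu_\alpha : \alpha \in \N^\N\}$.
\end{lemma}

\begin{proof}
For $l \in \N$, let $p_{l,1}, p_{l,2}, \dots$ be a dense sequence in the set of all strictly convex monotone norms on $\R^l$, with respect to uniform convergence on the Euclidean unit sphere. Let $K$ be the set of all $(\alpha, \gamma) \in \N^\N \times \N^\N$ such that
\begin{equation} \label{window}
(1 + \varepsilon_{l+1}) \nu_\alpha(y)^2 \leq p_{l, \gamma(l)}(y)^2 \leq (1 + \varepsilon_l) \nu_\alpha(y)^2, \qquad l \in \N, \ y \in \R^l.
\end{equation}
This set is closed, and every $\alpha$ is the first coordinate of one of its points. Indeed, let $1 + \varepsilon_{l+1} < c < 1 + \varepsilon_l$ and let $\delta > 0$ be small. The norm $(c\, \nu_\alpha(y)^2 + \delta \sum_{n \leq l} y_n^2)^{1/2}$ on $\R^l$ is monotone and strictly convex, and it satisfies both bounds in \eqref{window} strictly on the sphere. So some $p_{l,i}$ satisfies them too.

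Let $T$ be the tree on $\N \times \N$ formed by the finite initial segments of the points of $K$. It is pruned, and $[T] = K$ because $K$ is closed. For $\sigma = (\alpha, \gamma) \in K$ and $l \in \N$, put
$$ \norm{\cdot}_\sigma = \nu_\alpha, \qquad \norm{\cdot}_{\sigma|l} = p_{l, \gamma(l)}. $$
Condition \eqref{compat} is trivial if $t = \emptyset$ or $t = u$. Otherwise, let $l = |t|$ and take a branch $\sigma$ which extends or equals $u$. For $y \in \R^l$, \eqref{window} gives
$$ \norm{y}_\sigma^2 \leq \norm{y}_u^2 \leq (1 + \varepsilon_{l+1}) \norm{y}_\sigma^2 \leq \norm{y}_t^2 \leq (1 + \varepsilon_l) \norm{y}_\sigma^2, $$
and \eqref{compat} follows.
\end{proof}

\section{The amalgamation}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We may assume that $\mathcal{C}$ is non-empty. Take $g$ from Lemma~\ref{select}, with shrinking values in the first case of the theorem. Let $(f_n^\alpha)$ be the basis of $\ell_2(X_{g(\alpha)})$ obtained from $g(\alpha)$ by Definition~\ref{def:diag}. The norms $\nu_\alpha(y) = \norm{\sum_n y_n f_n^\alpha}$ satisfy the assumptions of Lemma~\ref{coding}. We obtain an admissible system whose spaces $F_\sigma$, $\sigma \in [T]$, are exactly the spaces $\ell_2(X)$, $X \in \mathcal{C}$, with the bases $(f_n^\alpha)$. Its tree space $E$ has a monotone basis by Fact~\ref{basis}.

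Given $X \in \mathcal{C}$, choose $\sigma$ with $F_\sigma = \ell_2(X)$ and put
$$ J = I_\sigma D : X \to E, \qquad Q = L R_\sigma : E \to X. $$
Then $\norm{Q} \leq 1$ and $QJ$ is the identity of $X$. By Lemma~\ref{key} and Fact~\ref{diag},
$$ \norm{Jx}^2 \leq \sup_{l \geq 0} \big( (1 - 2^{-l}) \norm{x}^2 + 2^{-l} \norm{x}^2 \big) = \norm{x}^2. $$
Consequently, $J$ is an isometry and $JQ$ is a projection of norm one onto $JX$.

In the shrinking, strictly convex and non-universal cases, the property in question passes from $X$ to $\ell_2(X)$ by Fact~\ref{diag} and Lemma~\ref{sums}. It then passes to $E$ by Proposition~\ref{preserve}, and $E$ is the required space.

In the reflexive case, all $F_\sigma$ are reflexive, and we take the space $A$ from Proposition~\ref{interp}. Since $J B_X \subset \Phi \subset B_A \subset B_E$, both $J : X \to A$ and $Q : A \to X$ are contractions. As before, $JX$ is a $1$-complemented isometric copy of $X$ in $A$.
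\end{proof}

\begin{remark} \label{remfinal}
(a) Finite-dimensional members of $\mathcal{C}$ can be admitted too. It suffices to replace each $X$ by $X \oplus_2 \ell_2$. This operation preserves the four properties, and it is Borel once an isometric embedding of $C([0,1]) \oplus_2 \ell_2$ into $C([0,1])$ is fixed.

(b) The same construction preserves several of the properties at once. For the three properties of $E$, this is clear from the proof. A reflexive space is not universal and its bases are shrinking. If the members of $\mathcal{C}$ are both reflexive and strictly convex, give $A$ the equivalent norm $(\frac{1}{2} \norm{z}_A^2 + \frac{1}{2} \norm{z}^2)^{1/2}$. It is monotone, it is strictly convex by Lemma~\ref{sums}(a), and its unit ball still lies between $\Phi$ and $B_E$.
\end{remark}

\end{document}
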